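\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
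\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hh}{\mathtt{h}}

\begin{document}

\title[Twisted Schubert varieties and relative moment graphs]{Motives of twisted Schubert varieties and sheaves on relative moment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Braden--MacPherson theorem for mod $p$ motives of twisted Schubert varieties. For a semisimple group of inner type over a field of characteristic zero we classify the indecomposable summands of Bott--Samelson motives over a product of two twisted flag varieties: they are indexed by double cosets together with Tits $p$-indices. Their Grothendieck ring is generically a product of Schur algebras with unequal parameters, one for each Tits $p$-index. Up to a scalar factor, the leading character of each indecomposable motive is computed by a Braden--MacPherson sheaf for Morava $K$-theory on a moment graph of the relative root system.
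\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{BMP} Braden and MacPherson found an algorithm which reads off the local intersection cohomology of a complex Schubert variety from its moment graph. With coefficients in $\Fp$ the place of intersection cohomology is taken by the \emph{parity sheaves} of \cite{JMW}, i.e., by the indecomposable summands of direct images from Bott--Samelson varieties. Fiebig and Williamson \cite{FW} proved that the same algorithm computes them, provided that the labels at each vertex stay pairwise non-proportional modulo $p$. Such objects categorify the Hecke algebra and, over products of partial flag varieties, the Schur algebra (see \cite{Wi} for an algebraic version and \cite{ES,EE} for motivic ones). This theory concerns split groups.

For a non-split group the flag varieties need not be cellular, and already their own motives are complicated. Modulo $p$ they decompose uniquely \cite{CM} into twists of \emph{upper motives} \cite{Ka}, and they are determined by their \emph{Tate traces} over all field extensions \cite{DQ}. Devyatov, Lanini and Zainoulline \cite{DLZ} proposed to approach motives of flag varieties by means of moment graphs. They introduced sheaves on moment graphs for an arbitrary oriented cohomology theory, and \emph{double moment graphs}, whose vertices are the orbits on a product of two flag varieties. They related the structure sheaf to equivariant correspondences. The structure sheaf is only the simplest of the Braden--MacPherson sheaves, so one is led to three questions. Which objects replace intersection cohomology for a twisted Schubert variety? What do they categorify? Does a moment graph compute them?

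Let $G$ be a semisimple group of inner type over a field $F$ of characteristic zero, and let $p$ be any prime. For a set $I$ of simple roots let $X_I$ be the variety of parabolic subgroups with Levi part of type $I$. The \emph{twisted Schubert varieties} are the closures of the $G$-orbits $\Os_u\subset X_I\times X_J$, where $u$ runs through the minimal double coset representatives ${}^IW^J$. We study the category $\Hc(I,J)$ of relative Chow motives modulo $p$ over $X_I\times X_J$ generated by Bott--Samelson varieties (Definition~\ref{dfn:hecke}). Let $\Tt$ be the set of \emph{Tits $p$-indices} which $G$ acquires over extensions of $F$; we record an index by the type $\Theta$ of its anisotropic kernel. Each $\Theta\in\Tt$ has a relative Weyl group $W(\Theta)$, and the dimensions of the relative root spaces define a Hecke algebra and a Schur algebra $\Sch(\Theta)$ with unequal parameters. Theorem~\ref{thm:main} answers the three questions as follows.
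\begin{itemize}
\item[(A)] Up to twists, the indecomposable objects $B(u,\Theta)$ of $\Hc(I,J)$ are indexed by the pairs $u\in{}^IW^J$, $\Theta\in\Tt$ with $\Theta\subset I\cap uJ$.
\item[(B)] Tate traces of stalks define an injective ring homomorphism $(\ch_\Theta)$ from the Grothendieck ring of these categories to $\prod_{\Theta\in\Tt}\Sch(\Theta)$. It becomes an isomorphism over $\Q(t)$.
\item[(C)] The character $\ch_{\Theta'}B(u,\Theta)$ vanishes unless $\Theta'\subset\Theta$. The leading character $\ch_\Theta B(u,\Theta)$ is a multiple of the character of a Braden--MacPherson sheaf on the \emph{relative moment graph} of $\Theta$. For $I=J=\Theta$ the two characters are equal.
\end{itemize}
The relative moment graph (Definition~\ref{dfn:graph}) has the vertex set $W(\Theta)$. Its edges are labelled by the Euler classes of the relative root spaces, taken in a Morava $K$-theory of large height. This is where the oriented cohomology sheaves of \cite{DLZ} are needed: in Chow theory modulo $p$ these Euler classes can have common factors, and can even vanish.

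In particular, the Hecke algebra of $W(\Theta)$ gets a basis with non-negative coefficients and structure constants. This basis is given by a combinatorial algorithm, and it counts Tate motives in the stalks of the minimal motivic summand of a resolution of singularities. For flags over a division algebra of degree $q=p^a$ one obtains the $p$-Kazhdan--Lusztig polynomials evaluated at $t^{q^2}$ (Corollary~\ref{cor:typeA}). For a versal group of type $E_8$ and $p=2$ one obtains six Hecke algebras at once (Example~\ref{ex:E8}).

When $X_I\times X_J$ is a point, (A) is Karpenko's theorem \cite{Ka} and the injectivity in (B) is a result of De Clercq and Qu\'eguiner-Mathieu \cite{DQ}. We use the former as an input, together with the orbit stratification of \cite{CM}; the passage from a generic stalk to a global object is modelled on \cite{JMW}. The proof of (C) adapts the arguments in codimension one of \cite{BMP,Fi,FW} to a torus action with non-isolated fixed points. The extra fixed components are anisotropic and can be discarded, an idea that comes from Vishik's isotropic motives \cite{Vi}. Hecke algebras with unequal parameters have been categorified before by other means: by Lusztig in the quasi-split case \cite[Ch.~16]{Lu}, and by Antor and Elias \cite{AE} through an exotic grading on a diagrammatic category. We do not compare our basis with that of \cite{AE}. Nor do we determine the scalar factor in (C) or the characters $\ch_{\Theta'}B(u,\Theta)$ for $\Theta'\subsetneq\Theta$; the latter include the Poincar\'e polynomials of all upper motives.

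Section~\ref{sec:prel} collects the facts we use on Tits indices, orbits and relative motives. In section~\ref{sec:motives} we classify the indecomposable motives, and in section~\ref{sec:char} we construct their characters. Relative moment graphs are introduced in section~\ref{sec:graphs}. In section~\ref{sec:BS} we show that their Braden--MacPherson sheaves compute the ranks of local intersection forms; this part holds for groups of outer type as well. The main theorem and examples are in section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prel}

\paragraph{\it Tits $p$-indices.}
All base fields have characteristic $0$. We fix a prime $p$ and write $\Ch$ for Chow groups modulo $p$. A variety is \emph{$p$-anisotropic} if the degrees of all its closed points are divisible by $p$. Let $G$ be a semisimple group over $F$. We call an extension $K/F$ \emph{$p$-stable} if the split rank of $G_K$ does not grow in finite extensions of degree prime to $p$. For instance, a $p$-closure of any extension is $p$-stable.

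Outside of sections \ref{sec:graphs} and \ref{sec:BS} we assume that $G$ is of inner type. Let $\Pi$ be its set of simple roots and let $W$ be its Weyl group, with the length function $\ell$. For $I\subset\Pi$ let $X_I$ be as in the introduction, so that $X_\Pi=\Spec F$. For each $K/F$ there is a subset $\Theta(K)\subset \Pi$ such that $X_I(K)\ne\emptyset$ if and only if $I\supset\Theta(K)$.

\begin{dfn}
A \emph{$\Theta$-field} is a $p$-stable extension $K/F$ with $\Theta(K)=\Theta$. We denote by $\Tt$ the set of those $\Theta\subset\Pi$ for which a $\Theta$-field exists.
\end{dfn}

In other words, over a $\Theta$-field $X_\Theta$ has a point and all $X_I$ with $I\not\supset\Theta$ are $p$-anisotropic. Purely transcendental extensions preserve $p$-anisotropy of projective varieties. If $K$ is a $\Theta$-field, then $K(X_\Theta)/K$ is purely transcendental. Hence, for $\Theta\in\Tt$ the field $F(X_\Theta)$ and its purely transcendental extensions are $\Theta$-fields.

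\medskip

\paragraph{\it Orbits.}
The $G$-orbits $\Os_u$ on $X_I\times X_J$ are defined over $F$. They are indexed by the set ${}^IW^J$ of minimal representatives of $W_I\backslash W/W_J$, and their closure order is the Bruhat order. Set $I_u=I\cap uJ$, and let $U_P$ denote the unipotent radical of $P$. By \cite{CM} there is an equivariant map
\[
\phi_u\colon\Os_u\to X_{I_u},\qquad (P,Q)\mapsto (P\cap Q)U_P.
\]
Its fibre through $(P,Q)$ is the orbit $U_P\cdot Q\subset X_J$, of dimension $\ell(u)$. A homogeneous space of a unipotent group is an affine space. So $\phi_u$ is an \emph{affine fibration} of rank $\ell(u)$, by which we mean a smooth morphism whose fibres are affine spaces of this dimension.

Let $J'\subset J$ and let an orbit $\Os_{u'}\subset X_I\times X_{J'}$ lie over $\Os_u$. Then $I_{u'}\subset I_u$, and
\begin{equation}\label{eq:fibration}
\Os_{u'}\to\Os_u\times_{X_{I_u}}X_{I_{u'}}\ \text{ is an affine fibration of rank }\ell(u')-\ell(u).
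\end{equation}
Indeed, over each point of $X_{I_{u'}}$ it is an equivariant map of $U_P$-orbits.

\medskip

\paragraph{\it Relative Weyl groups.}
Let $\Theta\in\Tt$ and set $W(\Theta)=\{w\in W\mid w\Theta=\Theta\}$. This is the relative Weyl group of $G$ over a $\Theta$-field \cite[\S5]{BT}. It is a Coxeter group with one simple reflection $s_\al\in W_{\Theta\cup\{\al\}}$ for each $\al\in\Pi\setminus\Theta$. Its standard parabolic subgroups are $W(\Theta)_I=W(\Theta)\cap W_I$, $I\supset\Theta$. We keep the letter $\ell$ for the length in $W$. It is additive on reduced products in $W(\Theta)$.

Recall that $w\in W$ factors uniquely as $w=aub$, where $u\in{}^IW^J$, $b\in W_J$ and $a\in W_I$ is minimal in $aW_{I_u}$. The lengths add up, and $au$ is minimal in $wW_J$.

\begin{lem}\label{lem:weyl}
Let $\Theta\in\Tt$ and $I,J\supset\Theta$.
\begin{itemize}
\item[(a)] If $w\in W$ and $w\Theta\subset\Pi$, then $w\in W(\Theta)$.
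\item[(b)] For $u\in{}^IW^J$ the following are equivalent: $\Os_u$ has a point over a given $\Theta$-field; $\Theta\subset I_u$; $u\in W(\Theta)$.
\item[(c)] If $w=aub$ as above lies in $W(\Theta)$, then so do $a$, $u$ and $b$.
\end{itemize}
\end{lem}

\begin{proof}
Let $K$ be a $\Theta$-field and let $L$ be a Levi subgroup of a minimal parabolic subgroup of $G_K$. As $G$ is of inner type, the Galois group acts on the characters of a maximal torus of $L$ through $W_\Theta$. So all parabolic subgroups with Levi subgroup $L$ are defined over $K$. If $w\Theta\subset\Pi$, one of them has type $w\Theta$. Hence $w\Theta\supset\Theta$, which gives (a). Part (b) follows from the properties of $\phi_u$ and from (a) applied to $u^{-1}$.

In (c) the orbit $\Os_w\subset X_\Theta\times X_\Theta$ has a $K$-point and maps to $\Os_u$, so $u\in W(\Theta)$. The set $b\Theta=(au)^{-1}\Theta$ consists of roots spanned by $J$. Since $au$ preserves the signs of such roots, the elements of $b\Theta$ are positive and are not sums of two positive roots. So $b\Theta\subset J$, and we conclude by (a).
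\end{proof}

\paragraph{\it Hecke and Schur algebras.}
The Hecke algebra $\HH(\Theta)$ has a $\Z[t^{\pm1}]$-basis $T_w$, $w\in W(\Theta)$. For a simple reflection $s$ of $W(\Theta)$ one has
\begin{equation}\label{eq:hecke}
T_w(1+T_s)=\begin{cases}T_w+T_{ws}&\text{if }ws>w,\\ t^{\ell(s)}(T_w+T_{ws})&\text{if }ws<w.\end{cases}
\end{equation}
For $D\subset W(\Theta)$ put $T_D=\sum_{w\in D}T_w$. For $I\supset\Theta$ put $E_I=T_{W(\Theta)_I}$ and $\ka_I=\sum_{w\in W(\Theta)_I}t^{\ell(w)}$. By Lemma~\ref{lem:weyl} the double cosets in $W(\Theta)$ are the sets $D_u=W(\Theta)_IuW(\Theta)_J$ with $u\in{}^IW^J\cap W(\Theta)$, and
\begin{equation}\label{eq:index}
\sum_{w\in D_u}t^{\ell(w)}=t^{\ell(u)}\ka_I\ka_J/\ka_{I_u}.
\end{equation}
Let $\HH(\Theta)_{I,J}$ be the span of the $T_{D_u}$. The \emph{Schur algebra} is
\[
\Sch(\Theta)=\bigoplus_{I,J\supset\Theta}\HH(\Theta)_{I,J},\qquad a*b=\ka_J^{-1}ab\ \text{ for }a\in\HH(\Theta)_{I,J},\ b\in\HH(\Theta)_{J,J'},
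\]
all other products being zero.

\medskip

\paragraph{\it Relative motives.}
Let $\DM(Y)$ be the category of constructible cdh-motives over $Y$ with coefficients in $\Fp$, with its six operations \cite{CD}. Put $M\{j\}=M(-j)[-2j]$. For a smooth variety $Z$ and a projective map $f\colon Z\to Y$ put $M(Z/Y)=f_*\one$. So the motive of $\mathbb{P}^1$ is $\one\oplus\one\{1\}$. The \emph{stalk} $M_y$ is the pull-back of $M$ to a field-valued point $y$. We need the following facts for quasi-projective $Y$.
\begin{itemize}
\item[(M1)] $\Hom(M(Z/Y)\{i\},M(Z'/Y)\{j\}[n])$ vanishes for $n>0$. For $n=0$ it equals $\Ch_{\dim Z'+j-i}(Z\times_YZ')$, and composition is the product of relative correspondences of \cite{CH} (see \cite{Ji}). In particular, restriction to an open subset of $Y$ is surjective on morphisms between summands of such objects.
\item[(M2)] Morphisms over the generic point of an integral $Y$ are the colimit of morphisms over its non-empty open subsets. By Noetherian induction, an object with zero stalks is zero.
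\item[(M3)] If $f$ is an affine fibration of rank $n$, then $f_!f^*M\simeq M\{n\}$. Indeed, the trace map is an isomorphism on stalks.
\end{itemize}

\paragraph{\it Upper motives and Tate traces.}
Let $L$ be a semisimple group of inner type over a field $E$, and let $N$ be a summand of a finite sum of twists of motives of flag varieties of $L$.
\begin{itemize}
\item[(U1)] An endomorphism of $N$ which vanishes over $\bar E$ is nilpotent (\cite[\S8]{CGM}, \cite[\S92]{EKM}). The Krull--Schmidt theorem holds for $N$ \cite{CM}.
\item[(U2)] Every indecomposable summand of $N$ is a twist of the upper motive $U(Y)$ of a flag variety $Y$ of $L$, i.e., of the indecomposable summand of $M(Y)$ which carries $\Ch^0(Y)$. One has $U(Y)\simeq U(Y')$ if and only if each of $Y$, $Y'$ has a point of degree prime to $p$ over the function field of the other \cite[Thm.~3.5 and Cor.~2.15]{Ka}.
\end{itemize}
The \emph{Tate trace} \cite{DQ} of $N$ is recorded by $\tau(N)=\sum_j n_jt^j$, where $n_j$ is the multiplicity of $\one\{j\}$ as a summand of $N$. If $Y$ has a rational point, then $\tau(M(Y))$ has constant term $1$. If a smooth projective $Y$ is $p$-anisotropic, then $\tau(M(Y))=0$, because a Tate summand yields two cycles with intersection number $1$.

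\section{Motives over products of flag varieties}\label{sec:motives}

In this section we show that an indecomposable summand of a Bott--Samelson motive is determined by its generic stalk, and we list the generic stalks which occur (Proposition~\ref{prop:class}).

\begin{dfn}\label{dfn:hecke}
A \emph{chain} from $I$ to $J$ is a sequence $I=I_0,\dots,I_m=J$ of subsets of $\Pi$ in which any two neighbours are related by an inclusion. Its \emph{Bott--Samelson variety} $Z\subset\prod_iX_{I_i}$ consists of the sequences of parabolic subgroups which satisfy the same inclusions. It is smooth and projective. We write $M(Z)$ or $M(I_0,\dots,I_m)$ for $M(Z/X_I\times X_J)$. The category $\Hc(I,J)\subset\DM(X_I\times X_J)$ consists of all summands of finite sums of twists of these objects.
\end{dfn}

The convolution $M*M'=pr_{13*}(pr_{12}^*M\otimes pr_{23}^*M')$ corresponds to concatenation of chains. So the sum $K_0(\Hc)$ of the split Grothendieck groups of all $\Hc(I,J)$ is a ring. It is an algebra over $\Z[t^{\pm1}]$, where $t$ acts by the twist $\{1\}$. For $J'\subset J$ and the projection $\varpi\colon X_I\times X_{J'}\to X_I\times X_J$ we have
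\[
M*M(J,J')=\varpi^*M,\qquad M'*M(J',J)=\varpi_*M'.
\]

\paragraph{\it Restriction to orbits.}
By a \emph{flag sum} on $X_I$ we mean a finite sum of objects $M(X_{I'}/X_I)\{j\}$ with $I'\subset I$. We write $\rho$ for any of the projections $X_{I'}\to X_I$.

\begin{lem}\label{lem:flagsum}
Flag sums are stable under $\rho_*$, $\rho^*$ and tensor products. For every chain, the restriction of $M(Z)$ to $\Os_u$ is $\phi_u^*N_u$ for a flag sum $N_u$ on $X_{I_u}$.
\end{lem}

\begin{proof}
We use the following consequence of (M1). Suppose that the source of $f$ is filtered by closed subsets, and that the contribution of each stratum to $f_!M$ is a sum of twists of objects of the form $M(Z'/Y)$. Then the localization triangles split, and $f_!M$ is the sum of these contributions.

Stability under $\rho_*$ is clear. For $I',I''\subset I$ the variety $X_{I'}\times_{X_I}X_{I''}$ is the union of the orbits $\Os_v$ with $v\in W_I$. By (M3) we get
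\begin{equation}\label{eq:mackey}
\rho^*M(X_{I''}/X_I)\simeq\bigoplus_{v\in{}^{I'}W^{I''}\cap W_I}M(X_{I'\cap vI''}/X_{I'})\{\ell(v)\}.
\end{equation}
Stability under tensor products now follows from the projection formula.

The last claim is proved by induction on the length of the chain. It is clear for the diagonal, and it is preserved by $\varpi^*$ because of \eqref{eq:mackey}. If it holds for $M'$ with flag sums $N_{u'}$, then \eqref{eq:fibration} and (M3) show that it holds for $\varpi_*M'$ with
\begin{equation}\label{eq:push}
N_u=\bigoplus_{u'}\rho_*N_{u'}\{\ell(u')-\ell(u)\},
\end{equation}
where $\Os_{u'}$ runs through the orbits over $\Os_u$.
\end{proof}

Therefore, (U1) and (U2) apply to every stalk of every object of $\Hc(I,J)$.

\begin{lem}\label{lem:KS}
The category $\Hc(I,J)$ is Krull--Schmidt. If $M\in\Hc(I,J)$ has a zero stalk at one point of $\Os_u$, then $M|_{\Os_u}=0$.
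\end{lem}

\begin{proof}
For the first claim it suffices to show that the homomorphism $\End(M)\to\End(M_{\bar F})$ has a finite target and a nil kernel.

Let $a\colon X_I\times X_J\to\Spec F$. By Lemma~\ref{lem:flagsum} and its proof, $a_*(M(Z)\otimes M(Z'))$ is a sum of twists of motives of flag varieties, hence of Tate motives over $\bar F$. So the Chow groups modulo $p$ of $Z\times_{X_I\times X_J}Z'$ over $\bar F$ are finite, and the target is finite by (M1).

Let $f$ be in the kernel. We show by Noetherian induction that $f|_Y$ is nilpotent for every closed subset $Y$. By (U1) and (M2) some power $f^n$ vanishes on a non-empty open subset $j\colon V\hookrightarrow Y$. By induction some $f^m$ vanishes on $Y\setminus V$. Then $f^m|_Y$ factors through $j_!j^*M\to M|_Y$, and this map is killed by $f^n$. So $f^{n+m}|_Y=0$.

For the second claim we pull back along an orbit map $G_{\bar F}\to\Os_u$. The objects $M(Z)$ become constant, hence sums of objects $\one\{j\}$. Since $\Hom(\one\{i\},\one\{j\})=\Ch^{i-j}(G_{\bar F})$, an idempotent of such a sum has the same stalk at all geometric points. So all geometric stalks of $M$ along $\Os_u$ vanish, and we apply (U1) and (M2).
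\end{proof}

We will use several times that a full additive functor from a Krull--Schmidt category sends an indecomposable object to an indecomposable one or to zero, and that indecomposable objects with isomorphic non-zero images are isomorphic. Both statements hold because the endomorphism rings are local.

\medskip

\paragraph{\it Generic stalks.}
Fix $u\in{}^IW^J$. Let $\eta=\Spec E$ be the generic point of $\Os_u$. For $I'\subset I_u$ let $Y_{I'}$ be the fibre of $X_{I'}\to X_{I_u}$ over the $E$-point $\phi_u(\eta)$. These are the flag varieties of a Levi subgroup of $G_E$. For any extension $E'/E$ we have $Y_{I'}(E')\neq\emptyset$ if and only if $X_{I'}(E')\neq\emptyset$.

If $\Theta\in\Tt$ and $\Theta\subset I_u$, then $E(Y_\Theta)$ is purely transcendental over $F(X_\Theta)$, so it is a $\Theta$-field. We put
\[
c_{u,\Theta}=\tau\bigl(U(Y_\Theta)_{E(Y_\Theta)}\bigr)\in 1+t\N[t].
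\]

\begin{prop}\label{prop:class}
Let $u\in{}^IW^J$ and let $\Theta\in\Tt$ be contained in $I_u$. There is a unique indecomposable object $B(u,\Theta)$ of $\Hc(I,J)$ which is supported on $\overline{\Os}_u$ and has the stalk $U(Y_\Theta)$ at $\eta$. Every indecomposable object is isomorphic to exactly one $B(u,\Theta)\{j\}$.

Moreover, $B(u,\Theta)$ is a summand of $M(Z_{u,\Theta})$ for a chain which passes through $\Theta$ and whose Bott--Samelson variety $Z_{u,\Theta}$ has the image $\overline{\Os}_u$.
\end{prop}

\begin{proof}
First we list the upper motives over $E$. Given $I'\subset I_u$, let $E'$ be a $p$-closure of $E(Y_{I'})$ and let $\Theta=\Theta(E')$. Then $\Theta\in\Tt$, $\Theta\subset I'$ and $U(Y_{I'})\simeq U(Y_\Theta)$ by (U2). Suppose that $\Theta,\Theta'\in\Tt$ and $U(Y_\Theta)\simeq U(Y_{\Theta'})\{j\}$. Then $j=0$, and $\Theta\subset\Theta'$ because $E(Y_\Theta)$ is a $\Theta$-field. By symmetry $\Theta=\Theta'$.

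Consider the objects of $\Hc(I,J)$ which vanish on all $\Os_v$ with $v>u$. On the open set $\bigcup_{v\ge u}\Os_v$ they are supported on the closed subset $\Os_u$. Removing from it smaller closed subsets of $\Os_u$, we see from (M1) and (M2) that $M\mapsto M_\eta$ is a full functor on these objects.

Now let $M$ be indecomposable and let $u$ be maximal with $M|_{\Os_u}\ne0$. By Lemma~\ref{lem:KS} we have $M_\eta\neq0$. So $M_\eta$ is indecomposable and determines $M$. By (U2) it is a twist of some $U(Y_\Theta)$.

It remains to construct $Z_{u,\Theta}$. By Lemma~\ref{lem:weyl} we have $u\in W(\Theta)$. Choose a reduced expression $u=s_{\al_1}\cdots s_{\al_r}$ in $W(\Theta)$ and take the chain
\begin{equation}\label{eq:chain}
I\supset\Theta\subset\Theta\cup\{\al_1\}\supset\Theta\subset\dots\subset\Theta\cup\{\al_r\}\supset\Theta\subset J.
\end{equation}
Let $\Os'_u\subset X_\Theta\times X_\Theta$ be the orbit of $u$. By the Bruhat decomposition over a $\Theta$-field, $Z_{u,\Theta}$ maps onto the closure of $\Os'_u$, isomorphically over $\Os'_u$. The other orbits in this closure are indexed by elements shorter than $u$, so they do not lie over $\Os_u$. The natural map $\Os'_u\to\Os_u\times_{X_{I_u}}X_\Theta$ is an isomorphism, since over a point $P'\in X_\Theta$ it is a map of $U_{P'}$-orbits of the same dimension $\ell(u)$. Hence $M(Z_{u,\Theta})_\eta=M(Y_\Theta)$, and one of the indecomposable summands of $M(Z_{u,\Theta})$ has the stalk $U(Y_\Theta)$.
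\end{proof}

\begin{rem}\label{rem:resolution}
There is a unique $\Theta$ with $U(Y_\Theta)=U(Y_{I_u})=\one$. For this $\Theta$ the object $B(u,\Theta)$ is a summand of $M(\widetilde\Os/X_I\times X_J)$ for \emph{every} projective resolution of singularities $\widetilde\Os\to\overline\Os_u$. Indeed, the identification of generic stalks lifts to morphisms in both directions, and their composite is a unit of the local ring $\End B(u,\Theta)$. So this object plays the role of the intersection cohomology complex (cf. the geometric extensions of \cite{HW}).
\end{rem}

\section{Characters}\label{sec:char}

Let $\Theta\in\Tt$ and $M\in\Hc(I,J)$. If $I,J\supset\Theta$, choose for each $u\in{}^IW^J\cap W(\Theta)$ a point $y_u$ of $\Os_u$ with values in a $\Theta$-field, and set
\[
\ch_\Theta(M)=\sum_u\tau(M_{y_u})\,T_{D_u}\in\HH(\Theta)_{I,J}.
\]
Otherwise set $\ch_\Theta(M)=0$.

\begin{lem}\label{lem:char}
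The map $\ch_\Theta$ does not depend on the choices, and it is a ring homomorphism $K_0(\Hc)\to\Sch(\Theta)$. If a chain passes through a set $I'$, then all summands $B(v,\Theta')\{j\}$ of its motive have $\Theta'\subset I'$, and $\ch_\Theta$ vanishes on it unless $\Theta\subset I'$.
\end{lem}

\begin{proof}
A point $y$ of $X_I$ over a $\Theta$-field lifts to $X_\Theta$. Apply \eqref{eq:mackey} with $I'=\Theta$. The terms with $\Theta\cap vI''\ne\Theta$ have $p$-anisotropic fibres, and the others are described by Lemma~\ref{lem:weyl}. We obtain
\begin{equation}\label{eq:tau}
\tau\bigl(M(X_{I''}/X_I)_y\bigr)=\begin{cases}\ka_I/\ka_{I''}&\text{if }I''\supset\Theta,\\0&\text{otherwise.}\end{cases}
\end{equation}
By Lemma~\ref{lem:flagsum} the element $\ch_\Theta M(Z)$ is therefore independent of the choices.

We compute how it changes along a chain. Let $J'\subset J$. The characters of $M(J,J')$ and $M(J',J)$ are equal to $E_J$ if $J'\supset\Theta$, and to zero otherwise. Let $M$ and $M'$ be motives of chains from $I$ to $J$ and to $J'$. We claim that
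\begin{equation}\label{eq:mult}
\begin{aligned}
\ch_\Theta(\varpi^*M)&=\ch_\Theta(M)*\ch_\Theta M(J,J'),\\
\ch_\Theta(\varpi_*M')&=\ch_\Theta(M')*\ch_\Theta M(J',J).
\end{aligned}
\end{equation}
We may assume that $I,J\supset\Theta$. By \eqref{eq:tau} only the terms of \eqref{eq:push} with $\Theta\subset I_{u'}$ contribute to Tate traces. By Lemma~\ref{lem:weyl}(a) there are no such terms unless $J'\supset\Theta$. So we may assume this as well.

The first formula then says that $\varpi^*M$ and $M$ have the same character in $\HH(\Theta)$, which is clear. By \eqref{eq:push} and \eqref{eq:tau} we have
\[
\tau\bigl((\varpi_*M')_{y_u}\bigr)=\sum_{D_{u'}\subset D_u}t^{\ell(u')-\ell(u)}\frac{\ka_{I_u}}{\ka_{I_{u'}}}\,\tau(M'_{y_{u'}}).
\]
On the other hand, $T_{D_{u'}}*E_J$ is a multiple of $T_{D_u}$. Applying the homomorphism $T_w\mapsto t^{\ell(w)}$ and \eqref{eq:index}, we find that the factor is $t^{\ell(u')-\ell(u)}\ka_{I_u}/\ka_{I_{u'}}$. This proves \eqref{eq:mult}.

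So $\ch_\Theta$ is multiplicative on motives of chains. In particular, it vanishes on a chain through a set $I'\not\supset\Theta$. The object $B(v,\Theta')$ has a stalk with the Tate trace $c_{v,\Theta'}\neq0$ over a $\Theta'$-field. So its twists occur only for chains all of whose terms contain $\Theta'$.

It follows that $M(Z_{u,\Theta})$ is a sum of twists of objects $B(v,\Theta')$ with $v\le u$ and $\Theta'\subset\Theta$, and $B(u,\Theta)$ does occur. Hence the motives of chains span $K_0(\Hc)\otimes\Q(t)$. Independence and multiplicativity extend to $K_0(\Hc)$ by linearity.
\end{proof}

\begin{prop}\label{prop:ring}
The homomorphism $(\ch_\Theta)\colon K_0(\Hc)\to\prod_{\Theta\in\Tt}\Sch(\Theta)$ is injective, and it becomes an isomorphism over $\Q(t)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:class} and Lemma~\ref{lem:weyl}(b), the $(I,J)$-components of both sides are free, with bases indexed by the same pairs $(u,\Theta)$. By Lemma~\ref{lem:char} we have $\ch_{\Theta'}B(u,\Theta)=0$ unless $\Theta'\subset\Theta$, and
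\begin{equation}\label{eq:leading}
\ch_\Theta B(u,\Theta)\in c_{u,\Theta}T_{D_u}+\sum_{v<u}\N[t^{\pm1}]\,T_{D_v}.
\end{equation}
So the matrix of our map is triangular with non-zero diagonal entries.
\end{proof}

\section{Relative moment graphs}\label{sec:graphs}

In this section and the next one $G$ is an arbitrary semisimple group over a field $K$ which is $p$-stable for $G$. For example, $G$ can be any real semisimple group if $p=2$.

Let $A\subset G$ be a maximal split torus, $P\supset A$ a minimal parabolic subgroup and $X=G/P$. Let $\Ww$ be the relative Weyl group, with its Bruhat order. For a non-zero character $\al$ of $A$ let $m_\al$ be the dimension of its weight space in the Lie algebra of $G$. We also write $w$ for the point $wP\in X$. The cell $C_w=PwP/P$ is an affine space, and $y\in\overline C_w$ if and only if $y\le w$ \cite[\S3]{BT2}. Put $\ell(w)=\dim C_w$ and define the Hecke algebra of $\Ww$ by \eqref{eq:hecke}. For a group of inner type over a $\Theta$-field this agrees with the notation of section~\ref{sec:prel}.

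\medskip

\paragraph{\it Morava coefficient rings.}
Choose $n$ such that $\nu=p^n-1>\dim X$. Let $\LL\to\Fp$ classify the Honda formal group law of height $n$. It has the $p$-series $x^{p^n}$, and $\LL_i$ maps to zero unless $\nu$ divides $i$. Let $\hh=\Omega\otimes_{\LL}\Fp$ be the respective specialization of algebraic cobordism \cite{LM}. It is graded by codimension modulo $\nu$.

For a smooth $A$-variety $Y$ let $Y_N$ be the quotient of $Y\times(\mathbb{A}^{N+1}\setminus0)^{\dim A}$ by $A$, and let $\hh_A(Y)=\varprojlim\hh(Y_N)$ as in \cite{HML}. Denote by $x_\chi$ the first Chern class of a character $\chi$. Then
\[
S=\hh_A(pt)=\Fp[[x_{\la_1},x_{\la_2},\dots]]
\]
for any basis $(\la_i)$ of the character group of $A$. This is a $\Z/\nu$-graded regular local ring. We denote its maximal ideal by $\mm$.

\begin{lem}\label{lem:GKM}
If $\chi\ne0$, then $x_\chi\ne0$. If $\chi$ and $\chi'$ are linearly independent, then $x_\chi$ and $x_{\chi'}$ are coprime.
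\end{lem}

\begin{proof}
As the height is finite, $x_{N\la_i}$ is a power of $x_{\la_i}$ times a unit for every $N\ne0$. This gives the first claim. For the second one choose the basis so that $N\la_1,N\la_2\in\Z\chi+\Z\chi'$ for some $N\neq 0$. Then the ideal $(x_\chi,x_{\chi'})$ contains powers of both $x_{\la_1}$ and $x_{\la_2}$.
\end{proof}

\begin{dfn}\label{dfn:graph}
The \emph{relative moment graph} has the vertex set $\Ww$. For each indivisible positive relative root $\al$ with the reflection $s_\al\in\Ww$ and each $y<s_\al y$ it has an edge $y\to s_\al y$ with the label
\[
e_\al=x_\al^{m_\al}x_{2\al}^{m_{2\al}}\in S.
\]
The second factor is omitted if $2\al$ is not a root.
\end{dfn}

By Lemma~\ref{lem:GKM} the labels at a vertex are non-zero and pairwise coprime.

\begin{ex}
For Chow theory this would be false. If $p=2$ and $2\al$ is a root, the label would vanish. For an orthogonal group the labels of the roots $\varepsilon_1\pm\varepsilon_2$ would coincide modulo $2$.
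\end{ex}

\paragraph{\it Braden--MacPherson sheaves.}
A \emph{sheaf} $\Ff$ on the graph consists of finitely generated graded $S$-modules $\Ff^y$ for the vertices and $\Ff^{y\to z}$ for the edges, with maps $\Ff^y\to\Ff^{y\to z}\leftarrow\Ff^z$, such that each edge module is killed by the label of its edge. These are the $\hh$-sheaves of \cite{DLZ}, with Euler classes of root spaces in place of first Chern classes. For $\Uu\subset\Ww$ the module of sections $\Gamma(\Uu,\Ff)$ consists of the elements of $\bigoplus_{y\in\Uu}\Ff^y$ which agree on all edges inside $\Uu$. Let $\Ff^{\de y}$ be the image of
\[
\Gamma(\{z\mid z>y\},\Ff)\to\bigoplus_{y\to z}\Ff^{y\to z}.
\]

\begin{dfn}
We call $\Ff$ \emph{admissible} if
\begin{itemize}
\item[(A1)] all $\Ff^y$ are graded free;
\item[(A2)] for an edge $y\to z$ with the label $e$, the map $\Ff^z\to\Ff^{y\to z}$ is onto and has the kernel $e\Ff^z$;
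\item[(A3)] the image of $\Ff^y$ in $\bigoplus_{y\to z}\Ff^{y\to z}$ is $\Ff^{\de y}$.
\end{itemize}
The \emph{Braden--MacPherson sheaf} $\Bb(w)$ is the admissible sheaf such that $\Bb(w)^w=S$ and $\Bb(w)^y\to\Bb(w)^{\de y}$ is a graded projective cover for all $y\ne w$.
\end{dfn}

These conditions construct $\Bb(w)$ vertex by vertex, starting from the top, and determine it up to isomorphism. It is supported on $\{y\le w\}$. We write the graded rank of a free module as a polynomial in $t$ of degree less than $\nu$. Let $P_{y,w}$ be the graded rank of $\Bb(w)^y$, and put
\[
b_w=\sum_{y\le w}P_{y,w}T_y.
\]
These elements form a basis of the Hecke algebra. If $w$ covers $y$, then $\Bb(w)^{\de y}$ is a non-zero cyclic module, so $P_{y,w}=1$.

The next lemma is standard (cf. \cite{Fi,FW}).

\begin{lem}\label{lem:decomp}
An admissible sheaf $\Ff$ is a direct sum of shifts of the sheaves $\Bb(y)$. The graded multiplicity of $\Bb(y)$ is the graded dimension of the image of $\ker(\Ff^y\to\Ff^{\de y})$ in $\Ff^y/\mm\Ff^y$.
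\end{lem}

\begin{proof}
We add the vertices one at a time, from the top. Suppose that a decomposition has been found on an upper set which contains all $z>y$ but not $y$. By (A2) it induces decompositions of the modules $\Ff^{y\to z}$ and $\Ff^{\de y}$. The stalks at $y$ of the summands found so far add up to a projective cover of $\Ff^{\de y}$. By (A1) and (A3), $\Ff^y$ is the sum of this cover and of a free module which maps to zero. This free module gives the copies of $\Bb(y)$. As the kernel of a projective cover lies in its product with $\mm$, their number is as stated.
\end{proof}

\section{Sheaves of Bott--Samelson varieties}\label{sec:BS}

Let $s_1,\dots,s_r$ be simple reflections of $\Ww$, with simple roots $\al_i$ and parabolic subgroups $P_i\supset P$. Consider the Bott--Samelson variety
\[
Z=P_1\times^P\dots\times^PP_r/P\subset X^r,\qquad d=\dim Z=\sum_i\ell(s_i).
\]
Let $\pi\colon Z\to X$ be the last projection, and let $Z_y=\pi^{-1}(y)$ for $y\in\Ww$.

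\medskip

\paragraph{\it Local intersection forms.}
Let $U$ and $U^-$ be the unipotent radicals of $P$ and of the opposite parabolic subgroup. Put $U_y=U\cap yU^-y^{-1}$, $C^y=U^-yP/P$ and $X(y)=yU^-P/P$. The action of $U_y$ gives $A$-equivariant isomorphisms
\begin{equation}\label{eq:slice}
U_y\times\pi^{-1}C^y\simeq\pi^{-1}X(y),\qquad U_y\times Z_y\simeq\pi^{-1}C_y.
\end{equation}
Since $X(y)$ is open, the slice $\pi^{-1}C^y$ is smooth. The intersection product in $\pi^{-1}X(y)$ followed by $\pi_*$ defines the \emph{local intersection form}
\begin{equation}\label{eq:form}
\Ch_{d-j}(\pi^{-1}C_y)\times\Ch_{\ell(y)+j}(\pi^{-1}C_y)\to\Ch_{\ell(y)}(C_y)=\Fp.
\end{equation}
Let $n_{y,j}$ be its rank and let $n_y=\sum_jn_{y,j}t^j$. Interchanging the arguments we get
\begin{equation}\label{eq:symm}
n_y(t)=t^{d-\ell(y)}n_y(t^{-1}).
\end{equation}
By \eqref{eq:slice} a class in the second group has the form $[U_y]\times\beta$ with $\beta\in\Ch_j(Z_y)$. Restricting to the point $y\in C_y$, we see that the value of \eqref{eq:form} on $(\al,[U_y]\times\beta)$ is the intersection number in $Z$ of $\beta$ with the closure of $\al$. So $n_{y,j}$ is also the rank of the intersection pairing
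\begin{equation}\label{eq:form2}
\Ch_{d-j}(\pi^{-1}\overline C_y)\times\Ch_j(Z_y)\to\Fp.
\end{equation}

\begin{thm}\label{thm:BMP}
Let $G$ be a semisimple group over a $p$-stable field. For every word $s_1,\dots,s_r$ we have
\[
(1+T_{s_1})\cdots(1+T_{s_r})=\sum_{y\in\Ww}n_y\,b_y.
\]
The elements $b_y$ do not depend on the height $n$.
\end{thm}

The proof occupies the rest of the section. Until its last step we assume that $d<\nu$, which holds for all reduced words.

\medskip

\paragraph{\it Fixed points.}
A \emph{gallery} is a sequence $\ga=(\ga_1,\dots,\ga_r)$ in $\Ww$ with $\ga_i\in\{\ga_{i-1},\ga_{i-1}s_i\}$, where $\ga_0=1$. It is a fixed point of $A$ in $Z$. Its tangent weights are $-\ga_i\al_i$ and $-2\ga_i\al_i$, with the multiplicities $m_{\al_i}$ and $m_{2\al_i}$. So it is an isolated fixed point, and the Euler class $e(\ga)\in S$ of its tangent space is not zero.

All other components of $Z^A$ are $p$-anisotropic. Indeed, over an extension of degree prime to $p$ the torus $A$ is still maximal split. So the minimal parabolic subgroups containing $A$ are still the conjugates of $P$ under $\Ww$, and a fixed point over such an extension is a gallery.

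Choose a cocharacter $\la$ of $A$ which is positive on the positive roots. Then $Z^\la=Z^A$. Let $Z_\ga^+$ and $Z^-_\ga$ be the attracting and the repelling Bia{\l}ynicki-Birula cells of $\ga$ (see \cite[\S3]{Br}). If $\pi\ga=y$, they map to $C_y$ and to $C^y$, and
\begin{equation}\label{eq:dim}
\dim Z_\ga^+=\sum_{i\,:\,\ga_is_i<\ga_i}\ell(s_i).
\end{equation}
Let $\mu$ be the $\la$-weight of an ample linearized line bundle, viewed as a function on the geometric points of $Z^A$. With a suitable sign, the fixed points other than $\ga$ have $\mu<\mu(\ga)$ in the closure of $Z_\ga^+$, and $\mu>\mu(\ga)$ in the closure of $Z_\ga^-$. Therefore:
\begin{itemize}
\item[($*$)] the closures of $Z^+_\ga$ and $Z^-_\de$ are disjoint unless $\mu(\de)<\mu(\ga)$ or $\de=\ga$; for $\de=\ga$ they meet only at $\ga$, and transversally.
\end{itemize}

\paragraph{\it The module of global sections.}
Push-forward to the point gives an $S$-valued pairing $\langle\,,\rangle$ on $\hh_A(Z)$. Let $\Lambda$ be the quotient of $\hh_A(Z)$ by its radical. For an $A$-stable closed subvariety $V\subset Z$ we write $[V]\in\Lambda$ for the class of an equivariant resolution of $V$ which is an isomorphism over the smooth locus. The restriction $a(\ga)=\langle a,[\ga]\rangle$ to a gallery is well defined for $a\in\Lambda$. Put
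\[
\xi_\ga=\bigl[\overline{Z_\ga^+}\bigr],\qquad\xi^\ga=\bigl[\overline{Z_\ga^-}\bigr].
\]

\begin{lem}\label{lem:lattice}
The classes $\xi_\ga$ form an $S$-basis of $\Lambda$. An element of $\Lambda$ is determined by its restrictions to the galleries, and
\[
\langle a,a'\rangle=\sum_\ga a(\ga)a'(\ga)/e(\ga).
\]
\end{lem}

\begin{proof}
By ($*$) the matrix $\langle\xi_\ga,\xi^\de\rangle$ is unitriangular. So the $\xi_\ga$ are independent. To see that they generate, it suffices to show that a class $a\in\hh_A(Z)$ orthogonal to all $\xi^\de$ lies in the radical.

For a component $Y$ of $Z^A$ choose a smooth projective equivariant compactification $\widetilde Y$ of its attracting set, with maps $f\colon\widetilde Y\to Y$ and $g\colon\widetilde Y\to Z$. The attracting sets are the strata of a filtration of $Z$, and they are affine bundles over the components. By localization and homotopy invariance, $\hh(Z_N)$ is the sum of the groups $g_*f^*\hh(Y_N)$.

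Let $Y$ be $p$-anisotropic. The $\LL$-module $\Omega(Y)$ is generated by resolutions of subvarieties \cite{LM}. Those of positive dimension have the image zero in $\hh(pt)=\Fp$, because $\dim Y<\nu$. Those of dimension zero have degrees divisible by $p$. So the push-forward $\hh(Y)\to\hh(pt)$ is zero. By the projective bundle formula so is $\hh(Y_N)\to\hh(pt_N)$. By the projection formula $g_*f^*\hh(Y_N)$ lies in the radical of $\hh(Z_N)$.

Hence, modulo this radical, the image of $a$ in $\hh(Z_N)$ is a combination of the $\xi_\ga$. Its coefficients vanish by orthogonality. As $N$ is arbitrary, $a$ is in the radical.

Finally, the classes $[\ga]$ are pairwise orthogonal and $\langle[\ga],[\ga]\rangle=e(\ga)$. So they form an orthogonal basis of $\Lambda$ over the field of fractions of $S$. This gives the remaining claims.
\end{proof}

For $\Uu\subset\Ww$ let $\Lambda^\Uu$ be the image of $\Lambda$ under restriction to the galleries $\ga$ with $\pi\ga\in\Uu$. Let $\Lambda_\Uu\subset\Lambda$ consist of the elements which vanish at all other galleries. Both modules are torsion free, and their rank is the number of galleries over $\Uu$. The class $\xi_\ga$ is supported over $\{y\le\pi\ga\}$. Comparing ranks we obtain:
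\begin{itemize}
\item[($**$)] if $\Uu$ is an upper set, then the $\xi_\ga$ with $\pi\ga\in\Uu$ form a basis of $\Lambda^\Uu$, and the other $\xi_\ga$ form a basis of $\Lambda_{\Ww\setminus\Uu}$.
\end{itemize}

\begin{lem}\label{lem:stalk}
The modules $\Lambda^y$ and $\Lambda_y$ are free and dual to each other under $\langle\,,\rangle$. The module $\Lambda_y$ has a basis of classes $[V]$ with $V\subset Z_y$. The graded rank of $\Lambda^y$ is the coefficient of $T_y$ in $(1+T_{s_1})\cdots(1+T_{s_r})$.
\end{lem}

\begin{proof}
For a gallery $\ga$ over $y$ the set $Z^+_\ga\cap\pi^{-1}C^y$ is its attracting cell in the smooth slice. It lies in $Z_y$. The repelling cell $Z_\ga^-$ lies in the slice as well. Put
\[
\zeta_\ga=\bigl[\overline{Z^+_\ga\cap\pi^{-1}C^y}\bigr]\in\Lambda_y,\qquad\zeta^\ga=\bigl[\overline{U_y\cdot Z^-_\ga}\bigr]\in\Lambda.
\]
By \eqref{eq:slice} these two subvarieties have complementary tangent spaces at $\ga$. Also by \eqref{eq:slice}, the closures of $U_y\cdot Z^-_\ga$ and of $Z^-_\ga$ have the same intersection with $Z_y$. So ($*$) shows that the matrix $\langle\zeta_\ga,\zeta^\de\rangle$, indexed by the galleries over $y$, is unitriangular.

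By Lemma~\ref{lem:lattice} the pairing induces a pairing $\Lambda_y\times\Lambda^y\to S$. We have found an invertible Gram matrix of full size for two torsion free modules. Hence the $\zeta_\ga$ and the images of the $\zeta^\ga$ are bases, and the pairing is perfect.

The degree of $\zeta^\ga$ is $\dim Z^+_\ga-\ell(y)$. By \eqref{eq:dim}, \eqref{eq:hecke} and induction on $r$,
\[
\sum_\ga t^{\dim Z_\ga^+-\ell(\pi\ga)}\,T_{\pi\ga}=(1+T_{s_1})\cdots(1+T_{s_r}).\qedhere
\]
\end{proof}

\paragraph{\it Edges.}
Let $y\to z=s_\al y$ be an edge. Let $X_{y,z}\subset X$ be the orbit of $y$ under the centralizer of the torus $(\ker\al)^\circ$. It is a flag variety of a group of relative semisimple rank one, and $y$, $z$ are the only elements of $\Ww$ in it. Its tangent spaces at $y$ and $z$ are the sums of the weight spaces whose weights are proportional to $\al$. Let $U_\al\subset U$ be the root subgroup with the weights $\al$ and $2\al$. Since $z>y$, we have $U_\al\subset U_z$ and $X_{y,z}\cap X(z)=U_\al\cdot z$.

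\begin{lem}\label{lem:edge}
If $a\in\Lambda$ maps to zero in $\Lambda^y$, then its image in $\Lambda^z$ lies in $e_\al\Lambda^z$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:stalk} we have to show that $e_\al$ divides $\langle a,[V]\rangle$ for $V\subset Z_z$. Let $\widehat V$ be the chosen resolution of $V$. Let $V'$ be the closure of $U_\al\cdot V\simeq U_\al\times V$, with a resolution which extends $U_\al\times\widehat V$. As an $A$-variety, $U_\al$ is a representation whose Euler class is $e_\al$ up to a unit. So, up to a unit, $[V]$ and $e_\al[V']$ agree on the open set $\pi^{-1}X(z)$, and hence at the galleries over $z$. The variety $V'$ lies over $X_{y,z}$, and $a$ vanishes at the galleries over $y$. By the formula of Lemma~\ref{lem:lattice}, $\langle a,[V]\rangle$ is a unit multiple of $e_\al\langle a,[V']\rangle$.
\end{proof}

We can now define a sheaf $\Ff$ by
\[
\Ff^y=\Lambda^y,\qquad\Ff^{y\to z}=\Lambda^z/e_\al\Lambda^z.
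\]
The map $\Ff^y\to\Ff^{y\to z}$ lifts an element to $\Lambda$ and restricts it to $z$. It is well defined by Lemma~\ref{lem:edge}.

\begin{lem}\label{lem:sections}
For every upper set $\Uu$ we have $\Gamma(\Uu,\Ff)=\Lambda^\Uu$. The sheaf $\Ff$ is admissible.
\end{lem}

\begin{proof}
We have inclusions $\Lambda^\Uu\subset\Gamma(\Uu,\Ff)\subset\bigoplus_{y\in\Uu}\Lambda^y$ of torsion free modules of the same rank. The first one is free by ($**$). So it suffices to prove the equality after localization at a prime ideal $\pp\subset S$ of height one. We use that $\Lambda$ is a module over $\hh_A(X)$. The class of the point $y\in X$ acts on $\Lambda^y$ as the product of all labels, up to a unit, and it acts as zero on the other stalks. If $\pp$ contains no label, this gives $\Lambda_\pp=\bigoplus_y\Lambda^y_\pp$, and we are done.

Otherwise $\pp$ contains exactly one label $e_\al$, by Lemma~\ref{lem:GKM}. The edges with this label partition $\Ww$ into pairs, and the modules of all other edges vanish at $\pp$. Let $y\to z$ be such a pair. The class $\theta\in\hh_A(X)$ of $X_{y,z}$ vanishes at all other vertices. Its values $\theta_y$, $\theta_z$ are Euler classes of normal spaces, so they are units of $S_\pp$. The operator $1-(1-\theta/\theta_y)(1-\theta/\theta_z)$ is the projection to the galleries over $\{y,z\}$. So $\Lambda_\pp$ is the direct sum of the modules $\Lambda_\pp^{\{y,z\}}$, and we may treat each pair separately.

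If $\Uu$ contains at most one of $y$, $z$, there is nothing to prove. Otherwise a section over $\{y,z\}$ differs from an element of $\Lambda^{\{y,z\}}$ by an element of $0\oplus e_\al\Lambda^z$. Multiplying by the class of the point $z$, we see that the latter module lies in $\Lambda_\pp^{\{y,z\}}$. This proves the first claim.

Conditions (A1) and (A2) hold by Lemma~\ref{lem:stalk} and by definition. By the first claim both modules in (A3) are equal to the image of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BMP}]
By Lemma~\ref{lem:sections} the kernel of $\Ff^y\to\Ff^{\de y}$ is the kernel of $\Lambda^{\ge y}\to\Lambda^{>y}$. By ($**$) this is the image of $\Lambda_{\le y}$ in $\Lambda^y$. By Lemmas~\ref{lem:decomp} and~\ref{lem:stalk}, the graded multiplicity of $\Bb(y)$ in $\Ff$ is therefore the graded rank of the pairing
\[
\Lambda_{\le y}\times\Lambda_y\to S/\mm=\Fp.
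\]

Consider the classes $[V]$ and $[V']$ of all $A$-stable subvarieties $V\subset\pi^{-1}\overline C_y$ and $V'\subset Z_y$. They generate $\Lambda_{\le y}$ and $\Lambda_y$, by ($**$) and Lemma~\ref{lem:stalk}. The same subvarieties generate the Chow groups in \eqref{eq:form2}, since every cycle degenerates to an invariant one under a split torus. Modulo $\mm$, the value $\langle[V],[V']\rangle$ is the image of an element of $\LL_i$ with $i=\dim V+\dim V'-d<\nu$. So it is zero for $i\ne0$, and for $i=0$ it is the intersection number of $V$ and $V'$ modulo $p$. Hence the multiplicity of $\Bb(y)$ is $n_y$.

Comparing the ranks of stalks we get the formula of the theorem modulo $t^\nu-1$. For a reduced word of $w$ we have $n_w=1$, so $\Bb(w)$ is a summand of $\Ff$, and $\deg P_{y,w}\le\ell(w)-\ell(y)$. In general $\deg n_y\le\dim Z_y\le d-\ell(y)$. So all coefficients on both sides are polynomials of degree at most $d<\nu$, and the formula holds exactly.

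The formulas for reduced words determine the $b_w$ recursively from the polynomials $n_y$, which do not involve the height. So the $b_w$ are independent of $n$. For an arbitrary word we increase $n$ until $d<\nu$.
\end{proof}

\begin{rem}
Let the bar denote the ring involution $t\mapsto t^{-1}$, $T_s\mapsto T_s^{-1}$. The same recursion and \eqref{eq:symm} give $\overline{b_w}=t^{-\ell(w)}b_w$.
\end{rem}

\section{The main theorem and examples}\label{sec:main}

We return to a group of inner type. For $\Theta\in\Tt$ and $w\in W(\Theta)$ let $b_w\in\HH(\Theta)$ be the element of section~\ref{sec:graphs} for $G$ over a $\Theta$-field. It depends only on the root datum of $G$, on $\Theta$ and on $p$.

\begin{thm}\label{thm:main}
Let $G$ be a semisimple group of inner type over a field of characteristic $0$, let $p$ be a prime and let $\Tt$ be the set of Tits $p$-indices of $G$ over all field extensions.
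\begin{itemize}
\item[(A)] The category $\Hc(I,J)$ is Krull--Schmidt. Up to twists, its indecomposable objects are the pairwise distinct motives $B(u,\Theta)$, where $u\in{}^IW^J$, $\Theta\in\Tt$ and $\Theta\subset I\cap uJ$.
\item[(B)] The characters $\ch_\Theta$ determine an object up to isomorphism, and they induce a ring isomorphism
\[
K_0(\Hc)\otimes\Q(t)\simeq\prod_{\Theta\in\Tt}\Sch(\Theta)\otimes\Q(t).
\]
\item[(C)] We have $\ch_{\Theta'}B(u,\Theta)=0$ unless $\Theta'\subset\Theta$, and
\[
\ch_\Theta B(u,\Theta)=c_{u,\Theta}\,b_{u^+},
\]
where $u^+$ is the longest element of $W(\Theta)_IuW(\Theta)_J$. If $I=J=\Theta$, then $c_{u,\Theta}=1$ and $u^+=u$.
\end{itemize}
Moreover, the structure constants of $\HH(\Theta)$ in the basis $(b_w)$ lie in $\N[t^{\pm1}]$.
\end{thm}

\begin{proof}
Parts (A), (B) and the vanishing in (C) are contained in Lemmas~\ref{lem:KS} and~\ref{lem:char} and in Propositions~\ref{prop:class} and~\ref{prop:ring}.

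Suppose first that $I=J=\Theta$. Then $Y_\Theta$ is a point, so $c_{u,\Theta}=1$. Let $K=F(X_\Theta)$. The generic fibre of the first projection $X_\Theta\times X_\Theta\to X_\Theta$ is the variety $X=G_K/P$ of section~\ref{sec:graphs}, and the generic fibre of $\Os_y$ is $C_y$ for $y\in W(\Theta)$. Let $M$ be the motive of the chain \eqref{eq:chain} for a reduced word $s_1,\dots,s_r$ of $w$. Its restriction to $X$ is $M(Z/X)$, with $Z$ as in section~\ref{sec:BS}.

We claim that the graded multiplicity of $B(y,\Theta)$ in $M$ is $n_y$. Let $V=X\setminus(\overline C_y\setminus C_y)$. By (M1) the restriction from $\Hc(\Theta,\Theta)$ to $\DM(V)$ is full, since cycles over $V$ extend by closure. It sends $B(y,\Theta)$ to $M(C_y/V)$, which has the endomorphism ring $\Fp$. So the multiplicity of $B(y,\Theta)\{j\}$ in $M$ is that of $M(C_y/V)\{j\}$ in $M|_V$. This is the rank of the composition pairing
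\[
\Hom(M(C_y/V)\{j\},M|_V)\times\Hom(M|_V,M(C_y/V)\{j\})\to\Fp.
\]
By (M1) this pairing is the local intersection form \eqref{eq:form}, and the claim follows.

All other summands of $M$ are twists of objects $B(v,\Theta')$ with $\Theta'\subsetneq\Theta$, and $\ch_\Theta$ vanishes on them. By Lemma~\ref{lem:char} and Theorem~\ref{thm:BMP},
\[
\sum_yn_y\ch_\Theta B(y,\Theta)=\ch_\Theta M=(1+T_{s_1})\cdots(1+T_{s_r})=\sum_yn_yb_y.
\]
Here $n_w=1$, and $n_y=0$ unless $y\le w$. By induction $\ch_\Theta B(w,\Theta)=b_w$.

Pull-back to $X_\Theta\times X_\Theta$ does not change $\ch_\Theta$. So for any $I,J\supset\Theta$ the character of any object of $\Hc(I,J)$ is a combination of the $b_w$ with coefficients in $\N[t^{\pm1}]$. Applying this to convolutions we get the positivity of the structure constants.

Next let $s$ be a simple reflection of $W(\Theta)$ with $ws<w$. Since $P_{ws,w}=1$, formula \eqref{eq:hecke} gives
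\[
b_w(1+T_s)=(1+t^{\ell(s)})b_w+b',
\]
where $b'$ is a combination of the $b_y$ with $y<w$. Its coefficients are non-negative because $1+T_s=b_s$. Multiplying once more by $1+T_s$ we get $b'(1+T_s)=0$. The homomorphism $T_y\mapsto t^{\ell(y)}$ then shows that $b'=0$. So $b_wT_s=t^{\ell(s)}b_w$, and the same argument applies on the left. Hence $E_Ib_{u^+}E_J=\ka_I\ka_Jb_{u^+}$.

Finally, let $I$, $J$ be arbitrary, and take $B(u^+,\Theta)\in\Hc(\Theta,\Theta)$. The object
\[
M'=M(I,\Theta)*B(u^+,\Theta)*M(\Theta,J)
\]
is supported on $\overline\Os_u$, and $\ch_\Theta M'=\ka_I\ka_Jb_{u^+}$. By Lemma~\ref{lem:char} it is a sum of twists of objects $B(v,\Theta')$ with $v\le u$ and $\Theta'\subset\Theta$. Only those with $\Theta'=\Theta$ contribute to $\ch_\Theta$. As $T_{u^+}$ occurs in $\ch_\Theta M'$, a twist of $B(u,\Theta)$ is among them. By positivity its character is a multiple of $b_{u^+}$, and \eqref{eq:leading} gives the factor.
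\end{proof}

\paragraph{\it Type $A$.}
For a split group the forms \eqref{eq:form} are the intersection forms of \cite[\S3]{JMW}. So in this case $P_{y,w}$ is the Poincar\'e polynomial of a stalk of the parity sheaf, i.e., the $p$-Kazhdan--Lusztig polynomial. We write ${}^pP_{y,w}$ for these polynomials in the case of a symmetric group.

\begin{cor}\label{cor:typeA}
Let $G$ be the automorphism group of a central simple algebra of degree $N$. Then $\Tt=\{\Theta_q\}$, where $q$ runs through the powers of $p$ dividing the index of the algebra, and $\Theta_q$ is the type of the block diagonal subgroup with $N/q$ blocks of size $q$. The algebra $\HH(\Theta_q)$ is the Hecke algebra of the symmetric group $S_{N/q}$ with the parameter $t^{q^2}$, and
\[
P_{y,w}(t)={}^pP_{y,w}\bigl(t^{q^2}\bigr)\qquad\text{for }y,w\in S_{N/q}.
\]
\end{cor}

\begin{proof}
Over a $p$-stable field the index is such a power $q$. Each $q$ occurs, over the function field of the generalized Severi--Brauer variety of ideals of reduced dimension $q$. Over a $\Theta_q$-field we have $G=PGL_{N/q}(D)$ for a division algebra $D$ of degree $q$. All relative roots have the multiplicity $q^2$. So the relative moment graph is obtained from that of the split group $PGL_{N/q}$ by applying the endomorphism $f\mapsto f^{q^2}$ of $S$ to the labels. This endomorphism is flat and local, and it multiplies degrees by $q^2$. Base change along it preserves sections and projective covers. Hence it takes Braden--MacPherson sheaves to Braden--MacPherson sheaves.
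\end{proof}

\paragraph{\it Unequal parameters.}
In other types the $b_w$ are in general different from the Kazhdan--Lusztig elements of \cite{Lu}, which can have negative coefficients.

\begin{ex}
Let $p=2$ and let $G$ be the special orthogonal group of a form of Witt index $2$ whose anisotropic part has dimension $m\ge2$. The base field is $2$-stable by Springer's theorem. The group $\Ww$ is of type $B_2$, with $\ell(s)=1$ and $\ell(s')=m$. We have
\[
(1+T_{s'})(1+T_s)(1+T_{s'})=T_{s'ss'}+T_{s's}+T_{ss'}+T_s+(1+t^m)(T_{s'}+1).
\]
By Theorem~\ref{thm:BMP} each $n_y$ is bounded by the coefficient of $T_y$. The symmetry \eqref{eq:symm} then forces $n_y=0$ for $y\ne s'ss'$. So this product equals $b_{s'ss'}$, and $P_{s',s'ss'}=1+t^m$. The respective Kazhdan--Lusztig element is $b_{s'ss'}-(t+t^m)b_{s'}$, with the coefficient $1-t$ at $T_{s'}$ \cite[Ch.~7]{Lu}.
\end{ex}

\begin{ex}\label{ex:E8}
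Let $G$ be the twist of a split group by a versal torsor. Since zero-cycles specialize, $\Tt$ consists of the Tits $p$-indices of the twists by all torsors. For type $E_8$ these are listed in \cite{DG}. For $p=2$ the factors in Theorem~\ref{thm:main}(B) are the following.
\[
\begin{array}{c|cccccc}
\Theta&\emptyset&D_4&D_6&D_7&E_7&E_8\\ \hline
W(\Theta)&E_8&F_4&B_2&A_1&A_1&1\\
\ell(s)&1&1,1,8,8&12,33&78&57&
\end{array}
\]
For $p=3$ we have $\Tt=\{\emptyset,E_6,E_8\}$, and the middle factor is of type $G_2$ with the weights $1$ and $27$. Over an algebraically closed field only the first column is visible.
\end{ex}

\end{document}
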